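\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Res}{Res}

\title[Quadratic integrals in magnetic fields]{Classification of two-dimensional magnetic systems with a quadratic integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify locally the classical systems on a Riemannian surface, with arbitrary magnetic field and potential, which have a second integral quadratic in momenta. Apart from Liouville systems and systems with a linear integral, there are two finite-parameter families. One is determined by a plane conic and a cubic, the other by a polynomial of degree five. This confirms a conjecture of Marikhin and Sokolov.

For a constant field, where the classical and quantum problems coincide, we obtain four families, two of which are missing from the list of Veselov and Ye. We also find all analytic systems of this kind on closed oriented surfaces.
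\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The two basic solvable models of a charged particle on a surface are the uniform field on the plane and the Dirac monopole on the sphere. It is natural to ask for all metrics, magnetic fields and potentials which admit a second integral quadratic in momenta. Without a magnetic field the answer goes back to Liouville. With a magnetic field the usual separation of variables fails, and one faces an overdetermined nonlinear system.

This system was studied on the plane by Winternitz and his collaborators \cite{DGRW,MW}, and on curved surfaces by Yehia \cite{Y} and by Ferapontov and Fordy \cite{FF}. Marikhin and Sokolov \cite{MS} arranged the known solutions in three classes and conjectured that there are no others (Hypothesis 2 in \cite{MS}). Marikhin \cite{M1,M2} later gave classifications under additional assumptions of meromorphy, or of Painlev\'e type. Even the planar problem is described as not fully classified in \cite{HKMS}.

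Veselov and Ye \cite{VY}, following unpublished work of Ferapontov, Sayles and Veselov, considered a magnetic field of constant density $B\ne0$. Assuming that the potential is not constant and that there are no linear integrals, they obtained two local families. They showed that some members of both families extend to the sphere.

In this paper we solve the classical local problem for an \emph{arbitrary} magnetic field and potential, assuming only that the coefficients are smooth (Theorem \ref{main}). The new point is the completeness of the list, whose generic members are already in \cite{MS}. The arguments in \cite{MS,VY} use restriction to, or expansion near, the set where the two eigenvalues of the integral coincide. This set need not meet the domain of a local solution, and we do not use it. Instead, we show that the integrability conditions produce a function field of genus zero.

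There are two applications to the setting of \cite{VY}. Theorem \ref{const} gives the full list for constant $B$, both classical and quantum. It contains, for example, the Euclidean plane with a uniform magnetic field and the potential
$$
h=\frac{\mu}{r_1r_2},
$$
where $r_1,r_2$ are the distances to two fixed points. This system satisfies the assumptions of \cite[Theorem 1]{VY}, but is not in the list given there. Theorem \ref{global} shows that on closed oriented surfaces there are only the Clebsch systems and the spheres of Veselov and Ye, the latter with a larger range of parameters. The quantum problem with non-constant $B$ is not solved here.

Section 2 contains the integrability conditions and the main theorem, which is proved in Section 3. Sections 4 and 5 deal with constant fields, first locally and then globally.

\section{Quadratic integrals in a magnetic field: local classification}

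Let $\pi_j=p_j-A_j$ and consider the Hamiltonian
$$
H=g^{ij}\pi_i\pi_j+h,
$$
where $g$ is a Riemannian metric and $dA$ is $B$ times the area form. A quadratic integral is a polynomial $F$ of degree at most two in momenta which Poisson commutes with $H$. We call $F$ \emph{irreducible} if there is no open set on which
$$
F=k_0H+k_1L^2+k_2L+k_3
$$
with constants $k_i$ and an integral $L$ of degree at most one.

If the quadratic parts of $F$ and $H$ are proportional on an open set, then the factor is locally constant and $F$ is not irreducible. Near a point where they are not proportional there are Liouville coordinates $x,y$, in which
\begin{equation}\label{HF}
H=\frac{\pi_1^2+\pi_2^2}{\lambda}+h,\qquad
F=\frac{Y\pi_1^2+X\pi_2^2}{\lambda}+\phi^1\pi_1+\phi^2\pi_2+\varphi,
\end{equation}
with $\lambda=X(x)-Y(y)>0$. The Gaussian curvature is
\begin{equation}\label{K}
K=\frac{X'^2+Y'^2}{2\lambda^3}-\frac{X''-Y''}{2\lambda^2}.
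\end{equation}
The quadratic terms of $\{H,F\}=0$ give
\begin{equation}\label{phi}
\phi^1_x=\phi^2_y=-\frac{\phi^1\lambda_x+\phi^2\lambda_y}{2\lambda},\qquad 2\lambda B=\phi^1_y+\phi^2_x.
\end{equation}
In particular $\phi$ is divergence free, so locally $\phi^1=-2Z_y/\lambda$ and $\phi^2=2Z_x/\lambda$ for some function $Z$. Write $J(f_1,f_2)=f_{1x}f_{2y}-f_{1y}f_{2x}$. The conditions of Ferapontov and Fordy (see \cite{FF} or \cite[Section 2]{VY}), which are equivalent to $\{H,F\}=0$, now take the form
\begin{align}
&2\lambda Z_{xy}=\lambda_xZ_y+\lambda_yZ_x,\tag{E1}\\
&\lambda B=(Z_x/\lambda)_x-(Z_y/\lambda)_y,\tag{E2}\\
&d\varphi=Yh_x\,dx+Xh_y\,dy+2B\,dZ,\tag{E3}\\
&J(Z,h)=0.\tag{E4}
\end{align}
For the corresponding quantum operators, (E1)--(E3) are unchanged and (E4) is replaced by
\begin{equation}\label{quant}
2J(Z,h)=(\lambda B)_{xy}
\end{equation}
(this is condition $(C6)^*$ of \cite{VY}). For constant $B$ the two problems are therefore the same.

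By (E2) and (E3), a pair $H,F$ is determined by $X,Y,Z,h$. We ignore additive constants in $Z,h,\varphi$. Replacing $F$ by $kF+k'H$ applies an affine map to $X$ and $Y$, and exchanges their roles if $k<0$.

We now describe two families. In both of them $c$ is an auxiliary variable and
$$
t=(c-X)(c-Y).
$$

\medskip\noindent{\bf Type I.}
Let $Q(c,w)$ and $C(c,w)$ be real polynomials of degrees at most $2$ and $3$, with homogeneous parts $Q_2$ and $C_3$ of degrees $2$ and $3$. Put $\sigma(u)=Q_2(1,u)$, and let
$$\Omega=dc/Q_w=-dw/Q_c$$
be the standard differential on the conic $Q=0$. The configuration space is an open set of lines $w=cu-v$ with $\sigma(u)>0$. Each line is required to meet the conic at two real points $M_1,M_2$, with $c$-coordinates $X>Y$ and with $C(M_1)>0>C(M_2)$. The system is given by
\begin{equation}\label{I}
\begin{gathered}
dx^2=\frac{\Omega(M_1)^2}{C(M_1)},\qquad dy^2=-\frac{\Omega(M_2)^2}{C(M_2)},\\
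Z=\int\frac{du}{\sigma(u)^{3/2}},\qquad h=-\frac{C_3(1,u)}{\sigma(u)}.
\end{gathered}
\end{equation}

\medskip\noindent{\bf Type II.}
Let $S(c)=s_5c^5+\dots+s_0$ be a non-zero real polynomial, and let $X'^2=S(X)\neq0$. There are two subcases.

(a) Let $Y'^2=-S(Y)\ne0$. For each complex root $\beta$ of $S$, of multiplicity $m_\beta$, let $r_\beta$ be a branch of $\sqrt t$ near $c=\beta$. Let $r_\infty\sim c$ be the branch near infinity. Choose
$$
\rho_\beta=\sum_{j=1}^{m_\beta}\frac{\nu_{\beta,j}}{(c-\beta)^{j}},\qquad
\rho_\infty=\sum_{j=-1}^{3-\deg S}\nu_{\infty,j}\,c^j
$$
with constant coefficients ($\rho_\infty=0$ if $\deg S=5$), and let $\kappa$ be the coefficient of $c^3$ in $S\rho_\infty$. Then
\begin{equation}\label{II}
Z=\sum_{\beta}\Res_{c=\beta}\rho_\beta r_\beta\,dc,\qquad h=-\frac{s_5}{4}Z^2-\frac{\kappa}{2}Z,
\end{equation}
where the sum is over the roots of $S$ and $\beta=\infty$.

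(b) Let $Y\equiv0$, and let $0$ be a root of $S$ of multiplicity $m\ge2$. The formulas are the same, except that at this root
\begin{equation}\label{IIb}
r_0=\sqrt{X-c},\qquad \rho_0=\sum_{j=1}^{m-1}\frac{\nu_j}{c^{j}},\qquad 4\nu_1''+s_m\nu_{m-1}=0.
\end{equation}
Here $\nu_1$ is a function of $y$, and the other $\nu_j$ are constants.

In both subcases we require that $Z$ and $h$ are real and that $Z_xZ_y\neq0$.

\begin{Theorem}\label{main}
Suppose that the metric, the potential and the magnetic field are smooth, that $B$ does not vanish identically on any open set, and that $F$ is an irreducible quadratic integral. Then near every point of an open dense set the pair $H,F$ is of type I or type II, possibly after replacing $F$ by $\pm F+k'H$.

Conversely, all data of type I or II define a Poisson commuting pair (\ref{HF}).
\end{Theorem}

For example, $Q=c^2-w$ gives $Z=X+Y$, with $X'^2=f(X)$ and $Y'^2=-f(Y)$ for an arbitrary polynomial $f$ of degree six. The choice $Q=c(c-1)$ gives the Cartesian case of \cite{DGRW}. If $S$ has five simple roots, then $Z=\sum\nu_i\sqrt{(\beta_i-X)(\beta_i-Y)}$, a family which contains the Steklov top on $so(4)$ \cite{MS}.

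\begin{remark}
The proof also applies to holomorphic data, with the inequalities replaced by non-vanishing conditions. This covers the setting of \cite{MS}, where $X$ and $Y$ are assumed to be non-constant. Type II(a) corresponds to Class 1 of that paper, and type I to Classes 2 and 3. Thus their conjecture holds, with the classes understood to include their degenerate members. We do not use their explicit parametrisations.
\end{remark}

\section{Proof of the local classification}

We first show that $Z_xZ_y\ne0$ on an open dense set. By (E2), $Z$ is not constant on any open set. Suppose that $Z_y\equiv0$ and $Z_x\ne0$ on an open set. By (E1) $Y$ is constant, and we may take $Y=0$. By (E2) and (E4), $B$ and $h$ depend only on $x$, and $L=\pi_2+Z_x/\lambda$ is an integral. The integral $F-L^2$ does not depend on momenta, so it is constant. This contradicts irreducibility. The case $Z_x\equiv0$ is symmetric.

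From now on we assume that $Z_xZ_y\ne0$.

\subsection*{A spectral parameter}
The critical value of $F-cH$ as a function of momenta is
\begin{equation}\label{G}
G=\varphi-ch+\frac{a}{c-X}+\frac{b}{c-Y},\qquad a=\frac{Z_x^2}{\lambda},\quad b=\frac{Z_y^2}{\lambda}.
\end{equation}
Introduce the pencil of 1-forms
$$
\eta=(c-Y)Z_x\,dx+(c-X)Z_y\,dy.
$$
The differential $d$ will always act on $x,y$ only. We call a function $f(c;x,y)$ an \emph{invariant} if $df\wedge\eta=0$. The necessity part of the next lemma is essentially Proposition 1 of \cite{MS}.

\begin{lemma}\label{lax}
Let $B$ be defined by (E2). Then (E1), (E3) and (E4) hold if and only if $G$ is an invariant.
\end{lemma}

\begin{proof}
Let $E=2\lambda Z_{xy}-\lambda_xZ_y-\lambda_yZ_x$. Decomposition into partial fractions gives
\begin{align*}
\frac{dG\wedge\eta}{dx\wedge dy}={}&-E\Big(\frac a{c-X}+\frac b{c-Y}\Big)+tJ(Z,h)+J(a+b,Z)\\
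&+(\varphi_x-Yh_x)Z_y(c-X)-(\varphi_y-Xh_y)Z_x(c-Y).
\end{align*}
The poles vanish exactly when (E1) holds. In that case
$$
(a+b)_x=Z_x\big[2(Z_x/\lambda)_x+e\big],\qquad (a+b)_y=Z_y\big[2(Z_y/\lambda)_y+e\big],
$$
where $e=(\lambda_xZ_x+\lambda_yZ_y)/\lambda^2$. Hence $J(a+b,Z)=2\lambda BZ_xZ_y$. What remains is a quadratic polynomial in $c$. Its leading coefficient gives (E4), and its values at $c=X$ and $c=Y$ give (E3).
\end{proof}

Assume now that (E1)--(E4) hold. By (E1),
\begin{equation}\label{deta}
d\eta=-3\lambda Z_{xy}\,dx\wedge dy,\qquad dt\wedge\eta=-2\lambda Z_{xy}\,t\,dx\wedge dy,
\end{equation}
so the form $t^{-3/2}\eta$ is closed. Put $\theta=Z_{xy}/(Z_xZ_y)$. For a non-vanishing function $\tau(x,y)$ and an integer $n$, (\ref{deta}) also shows that
\begin{equation}\label{tau}
\tau t^n\ \text{is an invariant}\iff d\tau/\tau=-2n\theta\,dZ.
\end{equation}

By Lemma \ref{lax} we can write
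\begin{equation}\label{N}
dG=Nt^{-2}\eta.
\end{equation}
Here $N=(c-X)^2(c-Y)G_x/Z_x$ is a polynomial in $c$ of degree at most $4$. Comparing the double poles, we find
\begin{equation}\label{NX}
N|_{c=X}=X'Z_x,\qquad N|_{c=Y}=-Y'Z_y.
\end{equation}
Since $t^{-3/2}\eta$ is closed, (\ref{N}) implies that $Nt^{-1/2}$ is an invariant. Thus
\begin{equation}\label{S}
2t\,dN-N\,dt=S\eta
\end{equation}
for some $S=S(c;x,y)$. Both $(c-X)S$ and $(c-Y)S$ are polynomials in $c$ of degree at most $6$, so $S$ is a polynomial of degree at most $5$. Equation (\ref{S}) says that $2\,d(Nt^{-1/2})=S\,t^{-3/2}\eta$, so $S$ is an invariant too. Setting $c=X$ and $c=Y$ in (\ref{S}) and using (\ref{NX}), we get
\begin{equation}\label{SX}
S|_{c=X}=X'^2,\qquad S|_{c=Y}=-Y'^2.
\end{equation}

\subsection*{The main alternative}
The following proposition is the heart of the proof.

\begin{proposition}\label{key}
At every point where $dS$ is not identically zero in $c$, we have $d\theta\wedge dZ=0$.
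\end{proposition}

The idea comes from the twistor description of Veronese webs \cite{Z}. The invariants should be regarded as functions on the surface formed by the leaves of the foliations $\eta=0$. We give an algebraic argument, which does not need analyticity.

\begin{proof}
Take the given point as the origin and replace all functions by their Taylor series in $\mathcal O=\mathbb C[[x,y]]$. Let $k=\mathbb C(c)$. Let $\mathcal A$ be the ring obtained from $\mathcal O[c]$ by inverting all non-zero elements of $\mathbb C[c]$, and let $\mathcal F$ be its field of fractions. The ring $\mathcal A$ is a unique factorisation domain. Its units are the products $\tau e$, where $\tau$ is a unit of $\mathcal O$ and $e\in k^*$. The invariants form a subfield of $\mathcal F$, which contains $k$, $S$ and $G$.

\smallskip\noindent{\it Step 1. Any two invariants $f_1,f_2\in\mathcal A[1/t]$ are algebraically dependent over $k$.}

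We use the classical counting argument of Siegel. We may assume that $f_1,f_2\in\mathcal O[c,1/t]$. Let $V_n$ be the $\mathbb C$-span of the monomials $c^if_1^jf_2^l$ with $0\le i,j,l\le n$. There are integers $n_1,n_2$, independent of $n$, such that every element of $V_n$ has the form $q/t^{n_1n}$ with $q\in\mathcal O[c]$ and $\deg_cq\le n_2n$. By (\ref{deta}),
$$
dq\wedge\eta=-2n_1n\lambda Z_{xy}\,q\,dx\wedge dy.
$$
Let $q\neq0$, and let $q_j$ be its lowest homogeneous part in $x,y$, of degree $j$. Then $dq_j\wedge\eta|_0=0$. Therefore $q_j=\gamma(c)\Lambda^j$ with $\gamma\in k$, where
$$
\Lambda=(c-Y(0))Z_x(0)\,x+(c-X(0))Z_y(0)\,y.
$$
The two coefficients of $\Lambda$ are coprime in $\mathbb C[c]$, so $\gamma$ is a polynomial of degree at most $n_2n-j$. In particular $j\le n_2n$. Filtering $V_n$ by $j$, we obtain $\dim V_n\le(n_2n+1)^2$. For large $n$ this is less than the number $(n+1)^3$ of monomials, which proves the claim.

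\smallskip\noindent{\it Step 2. The field $\mathcal K=k(S,G)$ is a function field of genus zero over $k$.}

Since $dS\ne0$, the element $S$ is transcendental over $k$. By Step 1, $\mathcal K$ is a function field of one variable. If $\mathcal L\subset\mathcal F$ is a finite extension of $k(S)$, its differentials over $k$ form the one-dimensional space $\mathcal L\,dS$. We can therefore identify them with 1-forms in $dx,dy$. These forms are closed and proportional to $\eta$.

Each prime $\varpi$ of $\mathcal A$ defines a valuation $v_\varpi$ of $\mathcal F$, trivial on $k$. Its restriction to $\mathcal K$ is either trivial or a positive multiple of the valuation at a place of $\mathcal K$. We call the places arising in this way \emph{visible}.

Let $\alpha$ be a regular differential of $\mathcal K$. For every $\varpi$ we can write $\alpha=f\,dz$, where $f,z\in\mathcal K$ and $v_\varpi(f),v_\varpi(z)\geq0$. Indeed, if $v_\varpi$ defines a place, we take a local parameter for $z$, and otherwise the claim is trivial. The derivations $\partial_x,\partial_y$ preserve the local ring $\mathcal A_{(\varpi)}$. Hence the coefficients of $dx$ and $dy$ in $\alpha$ belong to all these local rings, and so to $\mathcal A$.

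By the formal Poincar\'e lemma, $\alpha=dI$ for some $I\in\mathcal A$. This $I$ is an invariant, so by Step 1 it is algebraic over $k(S)$. In the function field $\mathcal K(I)$ the differential $dI=\alpha$ is regular. Thus $I$ has no poles, and $\alpha=0$. So the genus is zero.

\smallskip\noindent{\it Step 3. Conclusion.}

Let $\mathfrak q$ be a pole of $S$ in $\mathcal K$, and let $n\ge1$ be the degree of this place. It is not visible, because $S\in\mathcal A$. Let $D$ be the part of the polar divisor of $G$ which is supported at visible places. In genus zero every divisor of degree zero is principal, by the Riemann--Roch theorem. So there is $\Phi\in\mathcal K^*$ with divisor $nD-(\deg D)\mathfrak q$. For every prime $\varpi$ of $\mathcal A$ we then have
$$
v_\varpi(\Phi)=n\max\big(0,-v_\varpi(G)\big)=n\,v_\varpi(t).
$$
The second equality follows from (\ref{G}). Indeed, $a$ and $b$ are units, while $c-X$ and $c-Y$ are coprime and each of them is a prime or a unit of $\mathcal A$.

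It follows that $\Phi/t^n$ is a unit of $\mathcal A$. Hence $\tau t^n$ is an invariant for some unit $\tau$ of $\mathcal O$. By (\ref{tau}) the Taylor series of $\theta\,dZ$ is closed. In particular, $d\theta\wedge dZ$ vanishes at the origin.
\end{proof}

If $X$ and $Y$ are both constant, then $\theta=0$ by (E1). So near every point of an open dense set, after replacing $F$ by $\pm F+k'H$, we are in one of two cases:
\begin{enumerate}
\item[A.] $d\theta\wedge dZ\equiv0$;
\item[B.] $dS\equiv0$, $X'\ne0$, and either $Y'\ne0$ or $Y\equiv0$.
\end{enumerate}

\subsection*{Case A}
This is the condition that defines Class 2 in \cite{MS}, where lines and cubics also appear.

By (\ref{tau}) there is a function $\sigma>0$ such that $\sigma t$ is an invariant. Then $\sigma^{3/2}\eta=(\sigma t)^{3/2}t^{-3/2}\eta$ is closed, so
\begin{equation}\label{uv}
\sigma^{3/2}\eta=c\,du-dv,\qquad du=\sigma^{3/2}dZ.
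\end{equation}
Since $du\wedge dv=\sigma^3\lambda Z_xZ_y\,dx\wedge dy$, the functions $u,v$ are local coordinates. In them the invariants are the solutions of $f_u+cf_v=0$.

An invariant $f$ which is a polynomial of degree at most $n$ in $c$ is a polynomial in $c$ and $w=cu-v$, with constant coefficients and of total degree at most $n$. This follows by induction. The invariant $f_v=-f_u/c$ has degree at most $n-1$, and an invariant independent of $v$ depends only on $c$. Therefore
$$
\sigma t=Q(c,w),\qquad \sigma tG=C(c,w),\qquad \deg Q\le2,\quad\deg C\le3.
$$
The leading coefficients in $c$ give $\sigma=Q_2(1,u)$ and $\sigma h=-C_3(1,u)$. The residues of $G$ give
\begin{equation}\label{CM}
C(M_1)=\sigma Z_x^2,\qquad C(M_2)=-\sigma Z_y^2.
\end{equation}
We have $Q_c+uQ_w=\sigma\lambda$ at $M_1$ and $Q_c+uQ_w=-\sigma\lambda$ at $M_2$. Differentiating $Q(M_i)=0$, we obtain
\begin{equation}\label{Om}
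\Omega(M_1)=-\frac{X\,du-dv}{\sigma\lambda},\qquad \Omega(M_2)=\frac{Y\,du-dv}{\sigma\lambda}.
\end{equation}
By (\ref{uv}) these forms are $-\sqrt\sigma Z_x\,dx$ and $-\sqrt\sigma Z_y\,dy$. Together with (\ref{CM}) this gives (\ref{I}).

Conversely, take data of type I. Formulas (\ref{Om}) show that $x,y$ are local coordinates, with $X=X(x)$ and $Y=Y(y)$. The form $\sigma^{-3/2}(c\,du-dv)$ has leading coefficient $dZ$. It is proportional to $dx$ at $c=X$ and to $dy$ at $c=Y$, so it equals $\eta$. Now (\ref{I}) and (\ref{Om}) imply (\ref{CM}). Hence the invariant $(C/Q)(c,cu-v)$ has the form (\ref{G}) for a suitable $\varphi$, and Lemma \ref{lax} applies.

\subsection*{Case B}
Now $S$ has constant coefficients, and (\ref{SX}) gives the equations for $X$ and $Y$. In particular $S\not\equiv0$. Put $\ell=2N/S$. Then (\ref{S}) becomes
\begin{equation}\label{ell}
2t\,d\ell-\ell\,dt=2\eta,\qquad\text{that is,}\qquad d(\ell/r)=\frac{\eta}{tr},
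\end{equation}
where $r$ is any of the functions $r_\beta$, $r_\infty$, $r_0$ of Section 2. Equations (\ref{N}) and (\ref{S}) give $d(N^2/t)=S\,dG$. Hence
\begin{equation}\label{GR}
G=\frac{S\ell^2}{4t}+R(c),
\end{equation}
where $R$ is a rational function with constant coefficients.

Suppose that $Y'\ne0$. Then $X$ and $Y$ are not roots of $S$, and by (\ref{ell}) the form $d(\ell/r_\beta)$ is regular at each root $\beta$. So the principal part $\rho_\beta$ of $\ell/r_\beta$ has constant coefficients. At infinity, $\ell/r_\infty=O(c^{3-\deg S})$ and $d(\ell/r_\infty)=c^{-2}dZ+O(c^{-3})$. After adding a constant to $Z$, we thus have
\begin{equation}\label{exp}
\ell/r_\beta=\rho_\beta+O(1),\qquad \ell/r_\infty=\rho_\infty+Zc^{-2}+O(c^{-3}),
\end{equation}
with $\rho_\beta$ and $\rho_\infty$ as in type II(a). The residue theorem for $\ell\,dc$ gives the formula for $Z$ in (\ref{II}). The coefficient of $c$ in the expansion of (\ref{GR}) at infinity gives the formula for $h$.

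Suppose now that $Y\equiv0$. By (\ref{NX}) and (\ref{SX}), both $N$ and $S$ vanish at $c=0$. If $m$ is the multiplicity of this root of $S$, then $\ell$ has a pole of order at most $m-1$ there. By (\ref{ell}),
$$
d(\ell/r_0)=\frac1{\sqrt{X-c}}\Big(\frac{Z_x\,dx}{c-X}+\frac{Z_y\,dy}{c}\Big).
$$
So the principal part $\rho_0$ of $\ell/r_0$ has constant coefficients, except for the residue $\nu_1$. The latter depends only on $y$, and $\nu_1'=Z_y/\sqrt X\ne0$. In particular $m\ge2$. Near $c=0$ we have
\begin{equation}\label{zero}
\frac{S\ell^2}{4t}=-\frac{S\rho_0^2}{4c}+O(1),\qquad
\frac{\partial}{\partial\nu_1}\Big(\frac{S\rho_0^2}{4c}\Big)=\frac{s_m\nu_{m-1}}{2c}+O(1).
\end{equation}
The residue of $G$ at $0$ is $b=\nu_1'^2$. Taking residues in (\ref{GR}) and differentiating in $y$, we get the equation in (\ref{IIb}). The other roots and infinity are treated as before, so the system is of type II(b).

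Conversely, take data of type II. Let $\ell$ be the rational function of $c$ whose principal parts are those of the $\rho_\beta r_\beta$ and whose polynomial part is that of $\rho_\infty r_\infty$. By (\ref{II}), the expansions (\ref{exp}) hold. Consider the form
$$
\delta=2t\,d\ell-\ell\,dt-2\eta=2tr\,d(\ell/r)-2\eta.
$$
By (\ref{exp}) it is regular at all roots of $S$ and bounded at infinity, so it does not depend on $c$. Its $dy$-component vanishes at $c=X$. Its $dx$-component vanishes at $c=Y$; in subcase (b) this is because $\rho_0$ does not depend on $x$. Thus $\delta=0$.

It follows that $G_0=S\ell^2/(4t)$ is an invariant and that $X'\ell|_{c=X}=2Z_x$. So the residue of $G_0$ at $X$ is $a$. In subcase (a) the residue at $Y$ is $b$, by the same argument. In subcase (b) we have $b=\nu_1'^2$, and by (\ref{IIb}) and (\ref{zero}) the principal part of $G_0$ at $0$ differs from $b/c$ by terms with constant coefficients. At the other roots the principal part of $G_0$ is that of $S\rho_\beta^2/4$, which has constant coefficients. At infinity, $G_0+ch$ is a polynomial with constant coefficients plus $O(1)$.

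Hence $G_0$ differs from a function of the form (\ref{G}) by a function of $c$ alone, and Lemma \ref{lax} applies. Since $Z$ and $h$ are real, (E3) shows that $\varphi$ can be taken real. Theorem \ref{main} is proved.

\section{Constant magnetic field: the full list}

For constant $B$ the following result holds in both the classical and the quantum case.

\begin{Theorem}\label{const}
Let $B\neq0$ be constant and let $F$ be an irreducible quadratic integral. Then near every point of an open dense set either $K$ and $h$ are both constant, or, after replacing $F$ by $kF+k'H$, one of the following holds.
\begin{enumerate}
\item[(i)] $X'^2=f(X)$ and $Y'^2=-f(Y)$, where $f=a_3q^3+a_2q^2+a_1q+a_0$, $a_3\ne0$, and
$$Z=\frac{2B}{a_3}(X+Y),\qquad h=\mu(X+Y),\qquad K=-\frac{a_3}4.$$
\item[(ii)] $X=\xi_1^2$ and $Y=\xi_2^2$, where $4\xi_1'^2=P(\xi_1)$, $4\xi_2'^2=-P(\xi_2)$,
$$P(\xi)=a_3\xi^4+a_2\xi^2+a_0\xi+a_1,\qquad a_3\ne0,$$
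$$Z=\frac{2B}{a_3}(\xi_1+\xi_2)^2,\qquad h=\frac{\mu}{\xi_1+\xi_2},\qquad K=-\frac{a_3}4+\frac{a_0}{8(\xi_1+\xi_2)^3}.$$
\item[(iii)] $X'^2=f(X)$ and $Y'^2=\gamma-f(Y)$, where $f=a_2q^2+a_1q+a_0$, $a_2\ne0$, and
$$Z=\frac{B}{2a_2}\lambda^2,\qquad h=\frac\mu\lambda,\qquad K=\frac{\gamma}{2\lambda^3}.$$
\item[(iv)] $X=1$, $Y=0$, so that $K=0$, and
$$Z=\alpha_1x^2+\alpha_2y^2+\alpha_3x+\alpha_4y,\qquad 2(\alpha_1-\alpha_2)=B,\qquad h=\mu Z.$$
\end{enumerate}
In (i)--(iii) the functions $X$ and $Y$ are non-constant. Conversely, all these data, with any $\mu\in\mathbb R$, define commuting pairs.
\end{Theorem}

\begin{proof}
Expanding $G_x$ at $c=\infty$ and using (E3) and (\ref{N}), we get
\begin{equation}\label{NB}
N/t^2=-h_x/Z_x+2B/c+O(c^{-2}).
\end{equation}
For constant $B$ the compatibility condition of (E3) is $(\lambda h)_{xy}=0$. If $dh\ne0$, then $h=h(Z)$ by (E4), and by (E1) this condition reads $h''+3\theta h'=0$. So we are in Case A.

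If $h$ is constant, then $N=2Bc^3+O(c^2)$ by (\ref{NB}), and (\ref{S}) shows that $\deg S\le3$. In Case B we have $2X''=S'(X)$ and $2Y''=-S'(Y)$, so (\ref{K}) gives $K=-s_3/4$. It therefore remains to consider type I.

For large $c$ write $C/Q=c\,G_1(w/c)+G_2(w/c)+O(1/c)$, where $G_1,G_2$ are rational functions and $G_1(u)=-h$. Since $N/t^2=\sigma^{3/2}\partial_w(C/Q)$ and $w/c=u-v/c$, formula (\ref{NB}) gives
$$
2B=\sigma(u)^{3/2}\big(G_2'(u)-v\,G_1''(u)\big).
$$
As $B$ is constant, $G_1''=0$. So $h$ is an affine function of $u$, and $C=(k_1w+k_2c)Q+\tilde C$ with $\deg\tilde C\le2$. If $\tilde C_2$ is the quadratic part of $\tilde C$, then
\begin{equation}\label{B2}
2B=\sigma^{3/2}\,\frac{d}{du}\,\frac{\tilde C_2(1,u)}{\sigma(u)}.
\end{equation}
Since $B\ne0$, the function $\sqrt\sigma$ is rational. Thus $Q_2$ is the square of a linear form.

An affine change of $c$ amounts to replacing $F$ by $kF+k'H$. A substitution $w\mapsto k_0w+k_1c+k_2$, or a rescaling of $Q$, only multiplies the metric, $dZ$, $h$ and $B$ by constants. So it is enough to consider
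$$
Q=c^2-w,\qquad w^2-c,\qquad w^2-1,\qquad c(c-1).
$$
For the first and the last conic $\sigma=1$, and (\ref{B2}) means that $\tilde C_2=2Bcw+\mathrm{const}\cdot c^2$. For the other two $\sigma=u^2$, and (\ref{B2}) means that $\tilde C_2=\pm Bc^2+\mathrm{const}\cdot w^2$. We now apply (\ref{I}), noting that $C=\tilde C$ on the conic.

On $w=c^2$ the function $\tilde C$ is a cubic in $c$, while $\Omega=-dc$ and $u=X+Y$. This gives (i).

On $c=w^2$ it is a quartic in $w$ without a cubic term, and $\Omega=dw$. If $\xi_i$ is the $w$-coordinate of $M_i$, then $u=1/(\xi_1+\xi_2)$. This gives (ii).

On the lines $w=\pm1$ it restricts to two quadratics in $c$ which differ by a constant, while $\Omega=\pm dc/2$ and $u=\pm2/\lambda$. This gives (iii).

On the lines $c=0$ and $c=1$ it is affine in $w$, and $\Omega=\pm dw$. The $w$-coordinates of $M_1$ and $M_2$ are then polynomials of degree at most two in $x$ and $y$ respectively, and $u$ is their difference. This gives (iv).

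The constant factor in $Z$ is fixed by (E2), and $K$ is found from (\ref{K}). The converse follows by substitution in (E1), (E2), (E4) and $(\lambda h)_{xy}=0$.
\end{proof}

Families (i) and (ii) are those of \cite[Theorem 1]{VY}, with $\mu=0$ and both signs of the square roots allowed. Families (iii) and (iv) have to be added to that list. The first of them is a special case of Class 3 in \cite{MS}, and the second is essentially the anisotropic oscillator in a uniform field.

To get the example from the Introduction, take $X=\cosh^2x$ and $Y=\cos^2y$ in (iii). The metric is Euclidean, and $\lambda=r_1r_2$, where $r_1,r_2$ are the distances to the foci $(\pm1,0)$. For $\mu\ne0$ the potential is not preserved by any Killing field, so there is no linear integral. This system is not in (i) or (ii), where $K\not\equiv0$.

\section{Closed surfaces: generalisations of the Dirac monopole}

We first recall the construction of \cite{VY}, in the generality that we need. Let the polynomial $P$ in (ii) have $a_3<0$ and real roots satisfying
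\begin{equation}\label{roots}
\beta_1>\beta_2>\beta_3>\beta_4,\qquad \beta_1+\beta_2+\beta_3+\beta_4=0,\qquad \beta_2+\beta_3>0.
\end{equation}
Let $\xi_1(x)$ and $\xi_2(y)$ be the non-constant solutions of the equations in (ii) which equal $\beta_2$ at $0$. They are even, with ranges $[\beta_2,\beta_1]$ and $[\beta_3,\beta_2]$ and with periods $T_1$ and $T_2$. Let $\Sigma_P$ be the quotient of the torus $\mathbb R^2/(2T_1\mathbb Z\oplus2T_2\mathbb Z)$ by the involution $(x,y)\mapsto(-x,-y)$. It is a sphere.

We claim that system (ii) is analytic on $\Sigma_P$. By (\ref{roots}) we have $\xi_1+\xi_2>0$, and $\lambda$ vanishes only at the four fixed points. Near such a point, taken as the origin, $\xi_1=\psi(x^2)$ and $\xi_2=\psi(-y^2)$, where $\psi$ is analytic and $\psi'(0)>0$. The coordinate on the quotient is $\zeta=(x+iy)^2$. The sum and the product of $x^2$ and $-y^2$ are $\operatorname{Re}\zeta$ and $-(\operatorname{Im}\zeta)^2/4$, so their symmetric analytic functions are real-analytic in $\zeta$. This applies to $h$, $Z$, $X+Y$, to
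$$
\varphi=2BZ-\frac{\mu\xi_1\xi_2}{\xi_1+\xi_2},
$$
and to $\lambda/(x^2+y^2)$, whose value at the origin is $2\beta_2\psi'(0)>0$. So the metric $\lambda|d\zeta|^2/(4(x^2+y^2))$ is analytic and non-degenerate. Finally, the quadratic part of $F$ is
\begin{equation}\label{trace}
\frac{X+Y}{2}\cdot\frac{\pi_1^2+\pi_2^2}{\lambda}-\frac{\pi_1^2-\pi_2^2}2,
\end{equation}
and its last term is a constant multiple of the tensor $\operatorname{Re}(\zeta\,\partial_\zeta^2)$. This proves the claim. The integral is irreducible, because neither $X$ nor $Y$ is constant.

In \cite{VY} it is assumed in addition that $\beta_3<0$. This is not needed; for instance, the roots $3,2,1,-6$ are allowed. We now show that there are no further examples.

\begin{Theorem}\label{global}
Let $\Sigma$ be a closed connected oriented surface with real-analytic metric and potential and with constant $B\ne0$. Suppose that there is an analytic irreducible quadratic integral. Then, up to an isometry and an additive constant in $h$, one of the following holds.
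\begin{enumerate}
\item $\Sigma$ is a round sphere and $h$ is the restriction of a quadratic form on $\mathbb R^3$ (the Clebsch systems).
\item $\Sigma=\Sigma_P$ and $h=\mu/(\xi_1+\xi_2)$, where $a_3<0$ and (\ref{roots}) holds.
\end{enumerate}
\end{Theorem}

\begin{proof}
By (\ref{trace}), the traceless part of the quadratic term of $F$ is the real part of a non-zero holomorphic section of $(T\Sigma)^{\otimes2}$. As in the non-magnetic case \cite{Kol}, the genus is therefore at most one. On a torus this section has no zeros, so Liouville coordinates exist on the universal cover and $\lambda,\phi^1,\phi^2$ are doubly periodic. Integrating the last equation in (\ref{phi}) then gives $B=0$ (compare \cite{T}). Hence $\Sigma$ is a sphere.

The section now has a finite non-empty set of zeros, which are the points where $\lambda=0$. Let $\Sigma^\circ$ be its complement, which is connected. The eigenvalues $X\ge Y$ are continuous on $\Sigma$ and analytic on $\Sigma^\circ$. The function $Z$ is analytic on $\Sigma$. We apply Theorem \ref{const} on some open set and continue the resulting identities analytically.

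If $K$ and $h$ are constant, we are in case (1). In case (i) the sphere is round, and $h$ is proportional to the trace of a Killing tensor. Killing tensors of the round sphere are quadratic in the rotation fields, so we are again in case (1). Case (iv) is flat, which is impossible on a sphere. In case (iii) we have $2K\lambda^3=\gamma$. Letting $\lambda\to0$ gives $\gamma=0$, so this case is flat too.

There remains case (ii) with $(a_0,\mu)\ne(0,0)$. If $\mu\neq0$, the function $\chi=1/(\xi_1+\xi_2)$ is affine in $h$, so it extends analytically to $\Sigma$. If $a_0\ne0$, then $\chi^3$ extends, being affine in $K$. The identity $\chi^6Z^3=(2B/a_3)^3$ shows that the extension has no zeros. So in both cases $\chi$ is analytic and nowhere zero on $\Sigma$. Changing the signs of both $\xi_i$ if necessary, we may assume that $\chi>0$. Then
$$
\xi_{1}=\tfrac12(\chi^{-1}+\lambda\chi)\ \ge\ \xi_2=\tfrac12(\chi^{-1}-\lambda\chi)
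$$
are continuous on $\Sigma$, and they satisfy the equations in (ii) in every Liouville chart.

The ranges of $\xi_1$ and $\xi_2$ are non-degenerate intervals, on which $P\ge0$ and $P\le0$ respectively. They have a common point, because $\lambda$ vanishes somewhere. Hence they are of the form $[\beta_2,\beta_1]$ and $[\beta_3,\beta_2]$, and $P$ changes sign at $\beta_2$.

All values other than $\beta_2$ are taken in $\Sigma^\circ$. None of them is a multiple root of $P$, since otherwise the equations $8\xi_1''=P'(\xi_1)$ and $8\xi_2''=-P'(\xi_2)$ would make $\xi_1$ or $\xi_2$ constant. So the extreme values $\beta_1,\beta_3$ are simple roots, and there are no roots inside the two intervals. As $\deg P=4$, the root $\beta_2$ is also simple.

Take a point where $\xi_2=\beta_3$, and follow the $x$-line through it. This line stays in the compact set $\{\xi_2=\beta_3\}\subset\Sigma^\circ$, so it is defined for all $x$. Along it $\xi_1$ reaches $\beta_2$, and therefore $\beta_2+\beta_3>0$. The fourth root $\beta_4=-\beta_1-\beta_2-\beta_3$ is then less than $-\beta_1<\beta_3$. Since $P>0$ on $(\beta_2,\beta_1)$, we get $a_3<0$.

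Thus $\Sigma_P$ is defined, and an open subset of $\Sigma$ is isometric to an open subset of $\Sigma_P$, with matching potentials. An isometry between connected open subsets of complete simply connected analytic Riemannian manifolds extends to a global isometry \cite[Chapter VI, \S6]{KN}. The potentials then agree everywhere by analyticity.
\end{proof}

In the quantum case one must also require that the total flux belongs to $2\pi\mathbb Z$.

\section{Concluding remarks}

The main question left open is the quantum problem with non-constant $B$, where (E4) is replaced by (\ref{quant}). Theorem \ref{main} covers the systems which are integrable in both senses with the same coefficients, since they are the classical ones with $(\lambda B)_{xy}=0$.

The full quantum answer cannot be a finite-parameter list. Indeed, (\ref{K}) implies that $(\lambda K)_{xy}=-J(X+Y,K)$. Hence for arbitrary $X(x)$ and $Y(y)$ the data
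$$
Z=-\tfrac12(X+Y),\qquad B=h=K
$$
satisfy (E1), (E2), (\ref{quant}) and the compatibility condition $(\lambda h)_{xy}=2J(Z,B)$ of (E3). Operators with $B=\pm K$ arise from the Laplace--Beltrami operator by factorisation \cite{FV}. It would be interesting to know whether every quantum family depending on arbitrary functions, with irreducible integral and non-zero field, has this origin.

A second problem is to decide which systems of types I and II with non-constant $B$ extend to closed surfaces.

\end{document}
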